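\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Morphisms between Products of Drinfeld Half Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon found the automorphisms of a product of Drinfeld spaces. We treat arbitrary analytic morphisms between two such products, over arbitrary local fields. A non-constant morphism to the $n$-dimensional Drinfeld space of a field $h$ depends on a single factor, whose field $k$ contains $h$. If $n\geq [k:h]$, it is linear up to Frobenius. If $n<[k:h]$, transcendental morphisms always exist, but every morphism which is not linear up to Frobenius factors through a linear projection to dimension one. We deduce a criterion for an endomorphism to be invertible, and a rigidity theorem for morphisms of quotients.
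\end{abstract}
\maketitle
\sloppy

\section{Introduction}

By a theorem of H. Alexander \cite{ale}, a proper holomorphic self-map of a complex ball of dimension at least two is an automorphism. Without properness nothing of the kind holds, as a bounded domain carries many bounded functions. The Drinfeld spaces, which replace the balls in non-Archimedean uniformization, carry no such functions apart from the constants. One may therefore hope to describe all the morphisms between their products. This is the aim of the present paper.

Let $K$ be a non-Archimedean field. By a \emph{local subfield} of $K$ we mean a subfield which is locally compact and not discrete. For such a field $k$ and $d\geq 1$, let $\Omega^d_{k,K}$ be the complement of the $k$-rational hyperplanes in the Berkovich projective space $\PR^d_K$.

There are some evident morphisms between these spaces. Let $Q=1$, or let $Q$ be a power of the characteristic of $K$ if the latter is positive. Let $h$ be a local subfield of $k^{(Q)}=\{a^Q:a\in k\}$, and let $\ell_0,\dots,\ell_n$ be linear forms over $k$ whose $Q$-th powers are linearly independent over $h$. Since $\sum a_j\ell_j^Q=(\sum a_j^{1/Q}\ell_j)^Q$ for $a_j\in h$, we get a morphism
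\[
[\ell_0^Q:\dots:\ell_n^Q]:\ \Omega^d_{k,K}\longrightarrow\Omega^n_{h,K}.
\]
We call these morphisms \emph{standard}. In characteristic zero they are linear. Those with $h=k$ and $Q=1$ are called \emph{linear projections}.

A morphism to a product is given by its components, so it suffices to consider a target with one factor. Our main result is as follows.

\begin{theorem}\label{T}
Let $k_1,\dots,k_r$ and $h$ be any local subfields of $K$, and let
\[
\phi:\prod_{i=1}^r\Omega^{d_i}_{k_i,K}\longrightarrow\Omega^n_{h,K}
\]
be a non-constant $K$-analytic morphism. Then there is a unique $i$ such that $\phi$ is the $i$-th projection followed by a morphism $\psi:\Omega^{d_i}_{k_i,K}\to\Omega^n_{h,K}$, and we have $h\subseteq k_i$. Put $k=k_i$, $d=d_i$ and $N=[k:h]$. Then:
\begin{enumerate}
\item $n<N(d+1)$.
\item If $n\geq N$, then $\psi$ is standard.
\item If $n<N$, then $\psi$ is standard, or factors through a linear projection $\Omega^d_{k,K}\to\Omega^1_{k,K}$.
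\end{enumerate}
Both bounds are sharp, for every extension $k/h$ and every $d$. Namely, non-constant standard morphisms $\Omega^d_{k,K}\to\Omega^n_{h,K}$ exist whenever $1\leq n<N(d+1)$, and for $1\leq n<N$ there are uncountably many morphisms which are not given by rational functions.
\end{theorem}

The earlier results in this direction concern isomorphisms. The automorphism group of one Drinfeld space was found by Berkovich \cite{ber}, and in characteristic zero also by Ishida and Kato \cite{ik}. Alon \cite{alon} repaired a gap in Berkovich's proof, and found the automorphism group of a product whose fields are finite over a common local field. The analogue for one factor over a finite field is due to R\'emy, Thuillier and Werner \cite{rtw}. Berkovich and Alon begin by showing that an automorphism induces an automorphism of the Bruhat-Tits building. A general morphism need not map the building to the building, so we argue differently.

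Let us outline the proof. A morphism to $\Omega^n_{h,K}$ amounts to an $h$-vector space $W$ of functions, all of whose nonzero elements are invertible. By the work of van der Put \cite{vdp}, Gekeler \cite{gek} and Junger \cite{jun}, invertible functions correspond to integer valued measures on the set of rational hyperplanes. The reduction to one factor, the inclusion $h\subseteq k$ and part (1) follow quickly from this. For part (3) we show that the measure of a function with many omitted values is supported on a pencil of hyperplanes. This gives a theorem of Picard type, which may be of independent interest.

\begin{theorem}\label{P}
Let $q$ be the size of the residue field of $k$. A morphism $\Omega^d_{k,K}\to\PR^1_K$ which omits $q+2$ points of $\PR^1(K)$ factors through a linear projection $\Omega^d_{k,K}\to\Omega^1_{k,K}$. If $k$ has positive characteristic and $d\geq2$, then $q+2$ cannot be replaced by $q+1$.
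\end{theorem}

For rational functions over $\mathbb C$, the corresponding question is to bound the number of completely reducible fibers of a pencil; see \cite{py} and \cite{yuz}.

The hardest step is part (2) for $d=1$. At each vertex of the Bruhat-Tits tree, the graded pieces of $W$ are additive groups of rational functions whose zeros and poles are all $\F_q$-rational. The inequality $n\geq N$ says that these groups have, on average, more than $q$ elements. We prove two estimates for groups of this size, and compare the pieces at adjacent vertices by an infinite descent.

One consequence of theorem \ref{T} is that the main theorem of \cite{alon} holds without a common base field, and with a much weaker assumption than invertibility.

\begin{theorem}\label{E}
Let $k_1,\dots,k_r$ be any local subfields of $K$, let $\X=\prod_i\Omega^{d_i}_{k_i,K}$, and let $\mathfrak S$ be the group of permutations of $\{1,\dots,r\}$ which preserve the function $i\mapsto(k_i,d_i)$. An endomorphism of $\X$ either factors through the projection which forgets one of the factors, or belongs to
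\[
\mathfrak S\ltimes\prod_{i=1}^rPGL_{d_i+1}(k_i).
\]
\end{theorem}

We do not parametrize the morphisms $\Omega^1_{k,K}\to\Omega^n_{h,K}$ with $n<N$; the examples of section \ref{sec:proof} already depend on infinitely many free parameters. We also leave open the best constant in theorem \ref{P} in characteristic zero.

\section{The Drinfeld space and its building}\label{sec:space}

Let $k$ be a local subfield of $K$, with ring of integers $O$, uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$. We write $v$ for the additive valuation, normalized by $v(\pi)=1$. Put $V=\bigoplus_{j=0}^dkT_j$ and $\Omega=\Omega^d_{k,K}$. For the facts recalled here, see \cite{alon}, sections 2, 3 and 5.

The space $\Omega$ is open in the affine space with coordinates $t_j=T_j/T_0$. It is exhausted by the affinoids $\Omega[m]$, on which $|\ell|\geq|\pi|^m\max_j|T_j|$ for all $\ell\in V$ with unimodular coefficient vector. It is connected, and a function on $\Omega$ which vanishes on a nonempty open set is zero. In particular, a function is determined by its Laurent expansion on the open subset
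\begin{equation}\label{annulus}
1>|t_1|>\dots>|t_d|>|\pi|.
\end{equation}

For a vector space $E$, let $\PR(E)$ be the set of its one-dimensional subspaces. \emph{Points} and \emph{lines} are meant in the projective sense. The set $P=\PR(V)$ is compact. For a lattice $L\subset V$, put $\bar L=L/\pi L$ and $\nu_L(\ell)=\max\{j:\ell\in\pi^jL\}$, and let $\rho_L:P\to\PR(\bar L)$ be the reduction map. For a subspace $U\subseteq\bar L$, let $L_U$ be its preimage in $L$. For $\ell\neq0$ we have
\begin{equation}\label{step}
\nu_{L_U}(\ell)-\nu_L(\ell)=
\begin{cases}0&\text{if }\rho_L([\ell])\in\PR(U),\\ -1&\text{otherwise.}\end{cases}
\end{equation}
If $\ell\in L\setminus\pi L$ and $M_j=O\ell+\pi^jL$, then the fiber of $\rho_{M_j}$ through $[\ell]$ is the \emph{ball}
\begin{equation}\label{ball}
D_j(\ell)=\{[\ell']:\ell'\in\ell+\pi^{j+1}L\}\qquad(j\geq0).
\end{equation}
For fixed $L$, every compact open subset of $P$ is a finite disjoint union of such balls.

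The vertices of the building are the homothety classes $[L]$, and the neighbours of $[L]$ are the $[L_U]$ with $0\neq U\neq\bar L$. This graph is connected. Gauss norms embed it in $\Omega$, in such a way that the point with parameter $\lambda\in[0,1]$ on the edge from $[L]$ to $[L_U]$ induces on $V$ the valuation $(1-\lambda)\nu_L+\lambda\nu_{L_U}$, up to an additive constant. We write $v_L(u)$, or $v_x(u)$, for the valuation of a function $u$ at the vertex $x=[L]$.

\begin{definition}
Let $X$ be a $K$-analytic space and $h$ a local subfield of $K$. A finite dimensional $h$-vector space $W$ of analytic functions on $X$ is \emph{admissible} if $1\in W$ and every nonzero element of $W$ is invertible.
\end{definition}

A morphism $X\to\Omega^n_{h,K}$ is the same thing as an admissible space together with a basis $1,w_1,\dots,w_n$.

\emph{In sections \ref{sec:units}--\ref{sec:tree} we assume that $K$ is algebraically closed.}

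\section{Invertible functions}\label{sec:units}

By a \emph{measure} we mean a finitely additive $\Z$-valued function $\mu$ on the compact open subsets of $P$, with $\mu(P)=0$. The support of a nonzero measure has at least two points. We let $\mu_L$ be the image of $\mu$ under $\rho_L$, and write $\mu_L(U)$ for the mass of $\PR(U)$.

Represent each point of $P$ by the unimodular form whose first unit coefficient is $1$. Given a partition of $P$ into compact open sets $D$, and a point $[\ell_D]$ in each, consider the \emph{Riemann product} $\prod_D\ell_D^{\mu(D)}$. If two unimodular forms are congruent modulo $\pi^j$, their quotient is within $|\pi|^{j-m}$ of $1$ on $\Omega[m]$. Hence, as the partition gets finer, the Riemann products converge uniformly on each $\Omega[m]$ to an invertible function $u_\mu$. This function is defined over $k$. In particular, its Laurent coefficients on \eqref{annulus} lie in $k$. If $\mu$ is supported on a line of $P$, we can take $[\ell_D]$ on that line whenever $\mu(D)\neq0$. Then $u_\mu$ is the pullback, under a linear projection, of an invertible function on $\Omega^1_{k,K}$ which is defined over $k$.

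On a given affinoid, $|u_\mu/R-1|<1$ for all fine enough Riemann products $R$. Thus $v(u_\mu)$ is an integer at each vertex and is affine on each edge, and by \eqref{step}, every function $u=cu_\mu$ with $c\in K^*$ satisfies
\begin{equation}\label{slope}
v_{L_U}(u)-v_L(u)=\mu_L(U).
\end{equation}
In particular $u$ determines $\mu$, which we call the measure of $u$.

For one factor, the following proposition is essentially the theorem of van der Put, Gekeler and Junger (\cite{vdp}, \cite{gek}, \cite{jun}). The passage to products is an analytic form of Rosenlicht's lemma on units. We include a proof, since we need an arbitrary $K$.

\begin{prop}\label{units}
Every invertible function on $\X=\prod_i\Omega^{d_i}_{k_i,K}$ has the form $c\prod_iu_{\mu_i}$, where $c\in K^*$ and $\mu_i$ is a measure for the $i$-th factor.
\end{prop}

\begin{proof}
We first recall the one variable case. Let $C$ be a compact subset of an algebraically closed non-Archimedean field $K'$, and let $u$ be invertible on $\PR^1_{K'}\setminus C$. For $\varrho\in|K'^*|$, cover $C$ by finitely many disjoint open discs of radius $\varrho$, with centers $a_j\in C$. On their complement,
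\[
u(s)=u(\infty)(1+g(s))\prod_j(s-a_j)^{m_j},\qquad \sum_j m_j=0,\quad |g|<1,\quad g(\infty)=0,
\]
with unique integers $m_j$, and the Mittag-Leffler decomposition gives $|g(s)|\leq\varrho/\min_j|s-a_j|$ (see \cite{fvdp}, chapter 2). By uniqueness, the $m_j$ define a measure on $C$ as $\varrho\to0$. By the estimate, $u/u(\infty)$ is the limit of the products $\prod_j(s-a_j)^{m_j}$.

Now let $u$ be invertible on $\Omega$. Choose $z_0\in\Omega(K)$, and let $\xi$ be the Gauss point of a small polydisc in $\Omega$ centered at $z_0$. Let $K'$ be the completed algebraic closure of $\mathcal H(\xi)$. Evaluating $\ell/T_0$ at $z_0$ and at $\xi$ gives linear maps $\alpha:V\to K$ and $\beta:V\to K'$, and $\beta$ is injective even on $V\otimes_kK$. So $[\ell]\mapsto\beta(\ell)/\alpha(\ell)$ is a homeomorphism of $P$ onto a compact set $C\subset K'$. The line $s\mapsto[s\alpha-\beta]$ maps $\PR^1_{K'}\setminus C$ into $\Omega^d_{k,K'}$. By the one variable case, there is a measure $\mu$ such that $u/u_\mu$ is constant along it. Comparing $s=\infty$ with $s=0$, we see that $u/u_\mu-c$ vanishes at $\xi$ for some $c\in K^*$. It therefore vanishes on the polydisc, and so on $\Omega$.

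Finally, let $\X=\Omega\times\X'$. For $y\in\X'(K)$, let $\mu^y$ be the measure of $u(\cdot,y)$. For each lattice $L$ choose $z_L\in\Omega(K)$ which induces $\nu_L$ on $V$, up to a constant. As in \eqref{slope},
\[
\mu^y_L(U)=v(u(z_{L_U},y))-v(u(z_L,y)).
\]
The right hand side is continuous on the connected space $\X'$ and integral on the dense subset $\X'(K)$. Hence $\mu^y=\mu$ is independent of $y$. So $u/u_\mu$ comes from $\X'$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{omit}
Let $u=cu_\mu$, and let $a\in K^*$ be such that $u-a$ is invertible on $\Omega$.
\begin{enumerate}
\item There are no adjacent vertices $x,y$ with $v_x(u)<v(a)<v_y(u)$.
\item If $u$ is not constant, then $a\in ck$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an edge as in (1), $v(u-a)$ would agree with the non-constant affine function $v(u)$ near $x$, and would be constant near $y$. But $v(u-a)$ is affine, by proposition \ref{units}. For (2), write $cu_\mu-a=c'u_{\mu'}$ and expand on \eqref{annulus}. A non-constant term gives $c'\in ck$, and then the constant term gives $a\in ck$.
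\end{proof}

\section{The reduction to a single factor}

\begin{prop}\label{single}
Let $W$ be an admissible $h$-space on $\X=\prod_i\Omega^{d_i}_{k_i,K}$ which contains a non-constant function. Then $W$ comes from a single factor $\Omega^d_{k,K}$. Moreover, $h\subseteq k$, every nonzero element of $W$ is of the form $cu_\mu$ with $c\in k^*$, and $\dim_hW\leq[k:h](d+1)$.
\end{prop}

\begin{proof}
Divide the factors into two groups, so that $\X=\X_1\times\X_2$. By proposition \ref{units}, every $w\in W$ is a product $u_1(x)u_2(y)$. Hence all the $2\times2$ determinants $\det(w(x_i,y_j))$ vanish, for $x_1,x_2\in\X_1(K)$ and $y_1,y_2\in\X_2(K)$. On the other hand, for each of the functions $u_1(x)u_2(y)+1$ and $u_1(x)+u_2(y)$, this determinant is
\[
\pm(u_1(x_1)-u_1(x_2))(u_2(y_1)-u_2(y_2)).
\]
So neither function lies in $W$ if $u_1$ and $u_2$ are both non-constant. The first case shows that each element of $W$ depends on at most one factor, and the second shows that this factor is the same for all the elements.

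Let $w=cu_\mu\in W$ be non-constant. Lemma \ref{omit}(2) applies to every nonzero constant $a\in W$. Taking $a=1$ gives $c\in k$. It follows that all the constants in $W$ lie in $k$, so $h\subseteq k$. The degree $[k:h]$ is finite because $k$ is locally compact.

Let $k'\subset K$ be an extension of $k$ of degree $d+1$. A basis of $k'/k$ defines a point of $\Omega$, at which every $u_\mu$ takes a value in $k'$. Evaluation at this point is an injective $h$-linear map $W\to k'$. This proves the inequality.
\end{proof}

\section{Functions with omitted values}

\begin{prop}\label{line}
Let $u$ be an invertible function on $\Omega$ which omits two values $a,b\in K^*$ with $|a|\neq|b|$. Then its measure $\mu$ is supported on a line of $P$.
\end{prop}

We may assume that $d\geq2$, that $\mu\neq0$ and that $t:=v(a)<v(b)$. Put $H(L)=v_L(u)$. We call a lattice $L$ \emph{good} if $H(L)=t$ and $\mu_L\neq0$. The proof takes three lemmas.

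\begin{lemma}\label{rising}
If there are subspaces $U\subset U'$ of $\bar L$ with $0<\mu_L(U)<\mu_L(U')$, then $H(L)\geq v(b)$.
\end{lemma}

\begin{proof}
Put $M=L_U$, and consider the subspaces
\[
A=\pi L_{U'}/\pi M\ \subset\ B=\pi L/\pi M
\]
of $\bar M$. By \eqref{slope}, $\mu_M(A)=H(L_{U'})-H(M)>0$ and $\mu_M(B)=H(L)-H(M)<0$. So the complement of $\PR(B)$ has positive mass. This complement is partitioned by the sets $\PR(A')\setminus\PR(A)$, where $A'$ contains $A$ as a hyperplane and $A'\not\subset B$. For one such $A'$ we therefore have $0<\mu_M(A)<\mu_M(A')$.

Thus $(M,A,A')$ satisfies the same hypothesis as $(L,U,U')$, and $[M_A]=[L_{U'}]$. Iterating, we obtain vertices $x_0=[L]$, $x_1=[L_U]$, $x_2=[L_{U'}]$, $x_3,\dots$ such that $H(x_{j+1})\geq H(x_j)+1$ and $x_j$ is adjacent to $x_{j+2}$. The open intervals $(H(x_j),H(x_{j+2}))$ cover $(H(L),\infty)$. By lemma \ref{omit}(1), none of them contains $v(b)$.
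\end{proof}

\begin{lemma}\label{resline}
Good lattices exist. If $L$ is good, then $\mu_L$ is supported on a unique line $Z(L)$ of $\PR(\bar L)$.
\end{lemma}

\begin{proof}
Some ball \eqref{ball} has positive mass, and every such ball contains a ball of the next level with positive mass. So there is an $\ell$ with $H(M_{j+1})-H(M_j)=\mu(D_j(\ell))\geq1$ for all large $j$. Hence $H$ is unbounded above, and in the same way it is unbounded below. As the graph is connected, there are adjacent vertices with $H(L)\leq t<H(L')$. By lemma \ref{omit}(1) we have $H(L)=t$, and by \eqref{slope} $L$ is good.

Let $L$ be any good lattice, and let $x\in\PR(\bar L)$ have mass $m>0$. The lines $Z$ through $x$ partition the other points, so
\[
\sum_{Z\ni x}(m-\mu_L(Z))=m.
\]
By lemma \ref{rising}, all the terms are nonnegative. Hence $\mu_L(Z)\geq0$ for all $Z\ni x$, with equality for at most one $Z$. Let $y$ be a point of negative mass, and let $Z$ be the line through $x$ and $y$. If $\mu_L(Z)>0$, then $H(L_y)<t<H(L_Z)$, contrary to lemma \ref{omit}(1). So $\mu_L(Z)=0$.

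It follows that all the points of negative mass lie on one line through $x$. If there are at least two of them, this line does not depend on $x$, and it contains the support. Suppose that $y$ is the only one. Then the line through $x$ and $y$, having mass zero, must carry all the positive mass.
\end{proof}

\begin{lemma}\label{tube}
If $L$ is good, then $\rho_L(\supp\mu)\subseteq Z(L)$.
\end{lemma}

\begin{proof}
Let $\ell\in L\setminus\pi L$ reduce to a point $x\notin Z(L)$, and put $M=L_x=O\ell+\pi L$. Then $H(M)=t$. Consider the hyperplane $B=\pi L/\pi M\cong\bar L/x$ of $\bar M$. The map $\rho_M$ sends $\rho_L^{-1}(x)$ outside $\PR(B)$. On the rest of $P$, it is $\rho_L$ followed by the projection from $x$ to $\PR(B)$. This projection is injective on $Z(L)$, so at least two points of $\PR(B)$ have nonzero mass. Hence $M$ is good, $Z(M)\subseteq\PR(B)$, and $\rho_M([\ell])\notin Z(M)$.

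By induction, each $M_j=O\ell+\pi^jL$ is good and $\rho_{M_j}([\ell])\notin Z(M_j)$. So $\mu(D_j(\ell))=0$ for all $j\geq0$. Thus $\mu$ vanishes on every ball outside $\rho_L^{-1}(Z(L))$.
\end{proof}

\begin{proof}[Proof of proposition \ref{line}]
Let $L$ be good. Choose $\ell_1,\ell_2\in L\setminus\pi L$ which represent points of $\supp\mu$ with distinct reductions, and put $L_j=O\ell_1+O\ell_2+\pi^jL$.

Suppose that $L_j$ is good. By lemma \ref{tube}, $Z(L_j)$ is spanned by the reductions of $\ell_1$ and $\ell_2$, so its preimage in $L_j$ is $L_{j+1}$. This line has mass zero, so $H(L_{j+1})=t$. By the same lemma, if $\ell\in L_j\setminus\pi L_j$ represents a point of $\supp\mu$, then $\ell\in L_{j+1}\setminus\pi L_{j+1}$. Hence $\rho_{L_j}$ factors through $\rho_{L_{j+1}}$ on $\supp\mu$. So $\mu_{L_{j+1}}\neq0$, and $L_{j+1}$ is good.

We conclude that every point of $\supp\mu$ has a representative in $\bigcap_jL_j=O\ell_1+O\ell_2$.
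\end{proof}

\section{The morphisms which do not factor through a curve}

\begin{prop}\label{higher}
Let $h\subseteq k$. A morphism $\psi:\Omega^d_{k,K}\to\Omega^n_{h,K}$ is standard, unless the measures of all the nonzero elements of its admissible space $W$ are supported on one line. In the latter case, $\psi$ factors through a linear projection to $\Omega^1_{k,K}$.
\end{prop}

\begin{proof}
The last assertion follows from the construction of $u_\mu$. A non-constant quotient of two elements of $W$ omits all the values in $h$. By proposition \ref{line}, its measure is supported on a unique line. In particular, each non-constant element of $W$ determines a line.

Suppose that $w,w'\in W$ have measures $\mu,\mu'$ and distinct lines $Z,Z'$. The sets $\supp\mu\setminus Z'$ and $\supp\mu'\setminus Z$ are nonempty, and lie in $\supp(\mu-\mu')$, which is contained in a line. So each of them is a single point, say $[\ell]$ and $[\ell']$. Both supports must then contain a point $[\ell_0]$ of $Z\cap Z'$. The three points are not collinear, so $[\ell_0]$ cancels in $\mu-\mu'$. Therefore
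\begin{equation}\label{pair}
w=c(\ell/\ell_0)^Q,\qquad w'=c'(\ell'/\ell_0)^Q
\end{equation}
for some integer $Q\neq0$.

Fix such a pair. The line of any non-constant $u\in W$ differs from $Z$ or from $Z'$. By the same argument, $u$ is a constant times the $|Q|$-th power of a quotient of two forms in $V$. In particular, $u$ has a pole along exactly one hyperplane. Applying this to $w+w'$ shows that $Q>0$. Applying it to $u+w$ shows that the polar hyperplane of $u$ is $\ell_0=0$. Choose the coordinates so that $\ell_0=T_0$.

Since $1+w$ is a constant times a $Q$-th power, the polynomial $1+cX^Q$ has only one root. So $Q=1$, or $Q$ is a power of the characteristic of $K$. Hence every non-constant $u\in W$ can be written as $a_0+\sum_{j\geq1}a_jt_j^Q$, where the ratios of the coefficients lie in the field $k^{(Q)}$. Choose $j\geq1$ with $a_j\neq0$. Considering $u$ and $u+1$, we find that $a_0/a_j$ and $(a_0+1)/a_j$ lie in $k^{(Q)}$. So $a_j$ lies in $k^{(Q)}$, and then so do all the coefficients.

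A constant in $W$ is a difference of two non-constant elements. We conclude that $W\subseteq\{(\ell/T_0)^Q:\ell\in V\}$. In particular $h\subseteq k^{(Q)}$, and $\psi$ is standard.
\end{proof}

\section{Additive groups of split functions}\label{sec:split}

In this section we work over $\F_q$, where $q=p^f$. A nonzero element of $\F_q(z)$ is \emph{split} if all its zeros and poles lie in $\PR^1(\F_q)$. A \emph{split group} is a subgroup $G$ of the additive group of $\F_q(z)$ whose nonzero elements are split. For $b\in\PR^1(\F_q)$ and $G\neq0$ we put
\[
G_b^m=\{g\in G:\ord_bg\geq m\},\qquad\theta_b(G)=\max\{\ord_bg:0\neq g\in G\}.
\]
All sums over $b$ run over $\PR^1(\F_q)$.

\begin{prop}\label{split}
Let $G$ be a split group.
\begin{enumerate}
\item $|G|\leq q^2$, and $[G_b^m:G_b^{m+1}]\leq q$ for all $b$ and $m$.
\item If $|G|>q$, then $\sum_b\theta_b(G)\geq q$.
\item Let $a\in\PR^1(\F_q)$. Suppose that $\ord_ag=m$ for some nonzero $g\in G$, and that $[G:G_a^m]>q$. Then $\sum_b\theta_b(G)\geq2(q+1)$, and no element of $G$ has order $m-1$ at $a$.
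\end{enumerate}
\end{prop}

We will use the following observation, which is in the spirit of R\'edei's theory of lacunary polynomials \cite{red}.

\begin{lemma}\label{degree}
Let $R(y,z)=\sum_i\alpha_i(y)\beta_i(z)$ be nonzero, where $\alpha_i\in\F_q(y)$, the $\beta_i$ are split, and $\ord_b\beta_i\geq\gamma_b$ for given integers $\gamma_b$. If $R(z^q,z)=0$, then $-\sum_b\gamma_b\geq q$. If also $R(z,z)=0$, then $-\sum_b\gamma_b\geq q+1$.
\end{lemma}

\begin{proof}
The quotient $R/\prod_{b\neq\infty}(z-b)^{\gamma_b}$ lies in $\F_q(y)[z]$ and has degree at most $-\sum_b\gamma_b$. The two conditions say that it is divisible by the irreducible polynomials $z^q-y$ and $z-y$, respectively.
\end{proof}

\begin{proof}[Proof of proposition \ref{split}]
(1) Evaluation at a point of $\F_{q^2}\setminus\F_q$ embeds $G$ in $\F_{q^2}$. The leading coefficient at $b$ embeds $G_b^m/G_b^{m+1}$ in $\F_q$.

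(2) Let $R(y,z)=\sum_{0\neq g\in G}g(y)/g(z)$. Then $R(z,z)=-1$, so $R\neq0$. Also $R(z^q,z)=\sum_{g\in G}g^{q-1}$. Now $g^{q-1}=\prod_{j<f}(g^{p^j})^{p-1}$ is a polynomial of degree $(p-1)f$ in the $\F_p$-coordinates of $g$, and there are more than $f$ coordinates. As in the Chevalley-Warning theorem, every monomial has an exponent smaller than $p-1$, so the sum vanishes. Apply lemma \ref{degree} with $\gamma_b=-\theta_b(G)$.

(3) Call an $\F_p$-basis \emph{adapted} at $b$ if it lifts bases of the groups $G_b^j/G_b^{j+1}$ and is listed by increasing order at $b$. Let $m'$ be the largest integer below $m$ which occurs as an order at $a$. From a basis adapted at $a$, select $f+1$ elements of order less than $m$, including one of order $m'$, and one more element of order $m$. Replace $G$ by their span, which has dimension $f+2$. It is enough to prove the inequality for this group, and to show that $p$ divides $m-m'$.

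Let $g_0,\dots,g_{f+1}$ be a basis of $G$, and let $\Delta=\det(g_i^{p^j})$ be its Moore determinant. Let $\Delta_i$ be $(-1)^i$ times the Moore determinant of the basis with $g_i$ removed. Put
\[
R(y,z)=\sum_ig_i(y)\Delta_i(z),\qquad\omega=\sum_i\Delta_i\,dg_i.
\]
These are the determinants whose $i$-th row is $g_i(y)$, respectively $dg_i$, followed by $g_i,g_i^p,\dots,g_i^q$. Hence $R(z,z)=R(z^q,z)=0$. A change of basis multiplies $\Delta$, $R$ and $\omega$ by an element of $\F_p^*$, and preserves the $\F_p$-span of the $\Delta_i$.

By Moore's identity (\cite{ln}, lemma 3.51), a Moore determinant is a product of generators of the one-dimensional $\F_p$-subspaces of the span. So $\Delta$ and the $\Delta_i$ are split. If the basis is adapted at $b$, with orders $o_0\leq\dots\leq o_{f+1}=\theta_b$, the identity gives
\begin{gather}
\gamma_b:=\ord_b\Delta_{f+1}=\sum_{i=0}^fp^{f-i}o_i,\qquad\ord_b\Delta=p\gamma_b+\theta_b,\label{moore1}\\
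\ord_b\Delta_i-\ord_b\Delta_{i+1}=p^{f-i}(o_{i+1}-o_i)\qquad(0\leq i\leq f).\label{moore2}
\end{gather}
In particular $\ord_b\Delta_i\geq\gamma_b$, and this remains true for any basis. Since $\ord_b(g_i\Delta_i)-\ord_b(g_{i+1}\Delta_{i+1})=(p^{f-i}-1)(o_{i+1}-o_i)$, the adapted basis also satisfies
\begin{equation}\label{moore3}
\ord_b(g_i\Delta_i)\geq\gamma_b+\theta_b,\quad\text{with equality if and only if }o_i\geq o_f.
\end{equation}

At $b=a$ we have $o_f=m'<m=o_{f+1}$. By \eqref{moore2}, $\Delta_{f+1}$ has a strictly smaller order at $a$ than the other $\Delta_i$, so $R\neq0$. Lemma \ref{degree} gives $D:=-\sum_b\gamma_b\geq q+1$. Summing \eqref{moore1} over $b$, we get
\[
\sum_b\theta_b=pD\geq2(q+1).
\]

The form $\omega$ has no poles outside $\PR^1(\F_q)$, and by \eqref{moore3},
\[
\sum_b\ord_b\omega\geq\sum_b(\gamma_b+\theta_b-1)=(p-1)D-(q+1)\geq0.
\]
A nonzero form on $\PR^1$ has degree $-2$, so $\omega=0$. Take a basis adapted at $a$, and a local parameter $\zeta$ at $a$. Since $\sum_ig_i\Delta_i=0$, we have
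\[
0=\omega=\sum_ig_i\Delta_i\Big(\frac{dg_i}{g_i}-m'\frac{d\zeta}{\zeta}\Big).
\]
Each term with $i\leq f$ has order at least $\gamma_a+\theta_a$ at $a$. Indeed, the bracket is regular if $o_i=m'$, and otherwise the inequality in \eqref{moore3} is strict. The last term has order exactly $\gamma_a+\theta_a-1$, unless $p$ divides $m-m'$. Hence $p$ divides $m-m'$.
\end{proof}

\section{The slopes on the tree}\label{sec:tree}

\begin{prop}\label{curve}
Let $d=1$ and $h\subseteq k$. Let $W$ be an admissible $h$-space on $\Omega$ which contains a non-constant function. If $\dim_hW>[k:h]$, then $W\subseteq\ell^{-1}V$ for some nonzero $\ell\in V$.
\end{prop}

The building is now a tree. By proposition \ref{single}, the nonzero elements of $W$ are of the form $cu_\mu$ with $c\in k^*$, so each $v_x$ takes integer values on them. For adjacent vertices $x,y$ and $0\neq w\in W$, define the \emph{slope} $m_{xy}(w)=v_y(w)-v_x(w)$. By \eqref{slope},
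\begin{equation}\label{harmonic}
\sum_ym_{xy}(w)=0,
\end{equation}
where $y$ runs over the $q+1$ neighbours of $x$. Lemma \ref{omit}(1), applied to $w/w'$ and $a=1$, shows that two nonzero elements cannot cross along an edge:
\begin{equation}\label{nocross}
v_x(w)<v_x(w')\ \Longrightarrow\ v_y(w)\leq v_y(w').
\end{equation}

For $s\in\Z$, let
\[
G_x(s)=\{w\in W:v_x(w)\geq s\}/\{w\in W:v_x(w)>s\}.
\]
Write $x=[L]$. A basis of $L$ gives a coordinate $z$ on the reduction of $\PR^1$ at $x$. We identify a neighbour $y=[L_U]$ of $x$ with the zero in $\PR^1(\F_q)$ of a generator of $U$. If $v_x(w)=s$, then $\pi^{-s}w$ has the same reduction at $x$ as a $k$-multiple of a fine Riemann product. This reduction is therefore split, and by \eqref{slope} its order at $y$ is $m_{xy}(w)$. Thus $G_x(s)$ is a split group. We put
\[
\sigma_x(s)=\log_q|G_x(s)|\in[0,2],\qquad\theta_{xy}(s)=\theta_y(G_x(s)).
\]
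So $\theta_{xy}(s)$ is the largest slope $m_{xy}(w)$ of an element with $v_x(w)=s$.

\begin{definition}
Let $s<s'$ be integers. The interval $[s,s')$ is \emph{crowded} at $x$ if
\[
\sum_{i=s}^j(\sigma_x(i)-1)>0\qquad\text{for all }s\leq j<s'.
\]
\end{definition}

If $[s,s')$ is crowded, then $|G_x(s)|>q$, and proposition \ref{split}(2) gives
\begin{equation}\label{budget}
\sum_y(\theta_{xy}(s)-1)\geq-1.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Suppose that $[s,s')$ is crowded at $x$, and that $w\in W$ satisfies $v_x(w)=s'$. Then, for every neighbour $y$ of $x$,
\[
\theta_{xy}(s)-1\leq m_{xy}(w)\leq\theta_{xy}(s).
\]
\end{lemma}

\begin{proof}
By \eqref{harmonic} and \eqref{budget}, the sum over $y$ of $m_{xy}(w)-\theta_{xy}(s)+1$ is at most $1$. So if the lower bound holds for all $y$, the upper bound does too.

Take a counterexample with $s'-s$ minimal, among all vertices. Let $y$ be a neighbour for which the lower bound fails, and put $\theta=\theta_{xy}(s)$. We may assume that $w$ has the smallest value of $v_y$ among the elements with $v_x=s'$. Put $t'=v_y(w)$, so that
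\begin{equation}\label{slow}
t'\leq s'+\theta-2.
\end{equation}
By the choice of $w$, by \eqref{nocross}, and by the minimality of $s'-s$, every nonzero $u\in W$ satisfies
\begin{align}
v_x(u)\geq s'\ &\Longrightarrow\ v_y(u)\geq t',\label{beyond}\\
s<v_x(u)<s'\ &\Longrightarrow\ m_{xy}(u)\in\{\theta-1,\theta\}.\label{between}
\end{align}
We will construct a shorter interval which is crowded at $y$.

Let $W^{i,j}=\{u\in W:v_x(u)\geq i,\ v_y(u)\geq j\}$, and put
\[
\sigma(i,j)=\log_q[W^{i,j}:W^{i+1,j}+W^{i,j+1}].
\]
The quotient group here is the graded piece of order $j-i$ of $G_x(i)$ at the point $y$. It is also the graded piece of order $i-j$ of $G_y(j)$ at the point $x$. Hence
\[
0\leq\sigma(i,j)\leq1,\qquad\sum_j\sigma(i,j)=\sigma_x(i),\qquad\sum_i\sigma(i,j)=\sigma_y(j),
\]
and $\sigma(i,j)>0$ exactly when $(i,j)=(v_x(u),v_y(u))$ for some $u\in W$.

\emph{Step 1: $\sigma(s,s+\theta)\geq\sigma_x(s)-1$.} There is an element $u$ with $v_x(u)=s+1$. If $s'=s+1$ we take $w$; otherwise $\sigma_x(s)+\sigma_x(s+1)>2$, so $\sigma_x(s+1)>0$. By \eqref{nocross}, $\theta_{xy'}(s)\leq m_{xy'}(u)+1$ for every neighbour $y'$ of $x$. By \eqref{harmonic}, $\sum_{y'}\theta_{xy'}(s)\leq q+1$. So the conclusion of proposition \ref{split}(3) fails for $G=G_x(s)$. It follows that $[G:G_y^\theta]\leq q$, which is the claim.

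Let $S$ be the set of pairs $(i,j)$ with $\sigma(i,j)>0$ for which either $s<i<s'$ or $(i,j)=(s,s+\theta)$. By \eqref{between} and \eqref{nocross}, these pairs satisfy
\[
j-i\in\{\theta-1,\theta\},\qquad s+\theta\leq j\leq t'.
\]
Let $\sigma'(j)$ be the sum of the $\sigma(i,j)$ over all $i$ with $(i,j)\in S$. Then $\sigma'(j)\leq\sigma_y(j)$. By step 1, and since $[s,s')$ is crowded,
\begin{equation}\label{mass}
\sum_{j=s+\theta}^{t'}\sigma'(j)\geq\sum_{i=s}^{s'-1}\sigma_x(i)-1>s'-s-1.
\end{equation}

\emph{Step 2: $\sigma'(t')\leq s'+\theta-1-t'$.} The left hand side is at most $2$, and by \eqref{slow} the right hand side is a positive integer. So we may assume that the latter is $1$. Let $G=G_y(t')$. The class of $w$ in $G$ has order $m=s'-t'=2-\theta$ at the point $x$. The pairs $(i,t')\in S$ correspond to graded pieces of $G$ of order $m-1$ or $m-2$. If $\sigma'(t')>1$, then both these pieces are nonzero, and $[G:G_x^m]>q$. This contradicts the last assertion of proposition \ref{split}(3).

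\emph{Step 3: the descent.} Put $F(t)=\sum_{j=t}^{t'-1}(\sigma'(j)-1)$ for $s+\theta\leq t\leq t'$. By \eqref{mass} and step 2, $F(s+\theta)>0=F(t')$. Let $t$ be the largest integer at which $F$ is maximal. Then $t<t'$, and $F(t)>F(j)$ for $t<j\leq t'$. Since $\sigma'\leq\sigma_y$, the interval $[t,t')$ is crowded at $y$.

By \eqref{slow}, $t'-t\leq s'-s-2$. So the lemma holds for this interval and the element $w$. Its upper bound, for the neighbour $x$ of $y$, reads
\[
\theta_{yx}(t)\geq m_{yx}(w)\geq2-\theta.
\]
Thus there is $u\in W$ with $v_y(u)=t$ and $m_{xy}(u)\leq\theta-2$. Then $v_x(u)\geq t-\theta+2>s$. By \eqref{between}, $v_x(u)\geq s'$. By \eqref{beyond}, $t\geq t'$, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{curve}]
Let $\pi_h$ be a uniformizer of $h$, let $e=v(\pi_h)$, and let $q_h$ be the size of the residue field of $h$. Fix a vertex $x$. For each $s$, the set $\Lambda=\{w\in W:v_x(w)\geq s\}$ is a lattice in the $h$-space $W$, and
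\[
\prod_{i=s}^{s+e-1}|G_x(i)|=[\Lambda:\pi_h\Lambda]=q_h^{\dim_hW}>q_h^{[k:h]}=q^e.
\]
Hence $\sum_{0\leq i<s}(\sigma_x(i)-1)$ tends to infinity with $s$. Let $s\geq0$ be the largest integer at which this sum is minimal. Then $[s,s')$ is crowded at $x$ for every $s'>s$. Put $b_{xy}=\theta_{xy}(s)-1$.

Multiplication by $\pi_h$ raises $v_x$ and does not change slopes. So lemma \ref{key} gives $m_{xy}(w)\in\{b_{xy},b_{xy}+1\}$ for \emph{all} nonzero $w\in W$. Both values occur for each $y$, by proposition \ref{split}(1), since $|G_x(s)|>q$. This has two consequences. First, $b_{yx}=-b_{xy}-1$. Second, the number
\[
\sum_y(m_{xy}(w)-b_{xy})=-\sum_yb_{xy},
\]
which does not depend on $w$, is positive. By \eqref{budget}, it equals $1$.

Given $w\neq0$, draw an arrow from $x$ to $y$ when $m_{xy}(w)=b_{xy}+1$. By the first consequence, each edge carries exactly one arrow. By the second, exactly one arrow leaves each vertex. Following the arrows from a vertex gives a ray, and the rays of adjacent vertices merge. Hence all the arrows point towards one end $[\ell_w]\in P$ of the tree.

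The function $1\in W$ has slope zero everywhere. Therefore $m_{xy}(w)=m_{xy}(w)-m_{xy}(1)$, and \eqref{slope} shows that the measure of $w$ is the difference of the Dirac masses at $[\ell_w]$ and $[\ell_1]$. So $w=c\ell_w/\ell_1$ with $c\in k^*$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $K$ be arbitrary again, and let $W$ be the admissible space of $\phi$. We apply the preceding sections over the completed algebraic closure of $K$. By proposition \ref{single}, the elements of $W$ are functions on one factor which are defined over its field $k$. The factorizations constructed above are defined over $k$ as well, and an identity of functions can be checked after extending scalars. So all the conclusions hold over $K$.

Proposition \ref{single} gives the index $i$, which is unique since $\phi$ is not constant. It also gives the inclusion $h\subseteq k$ and part (1). Proposition \ref{higher} gives part (3). If $n\geq N$, the same proposition reduces part (2) to the case where $\psi$ is a linear projection followed by a non-constant morphism $\Omega^1_{k,K}\to\Omega^n_{h,K}$. As $\dim_hW=n+1>N$, proposition \ref{curve} shows that the latter morphism is standard, with $Q=1$. Hence $\psi$ is standard.

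It remains to prove the sharpness. If $1\leq n<N(d+1)=\dim_hV$, we extend $T_0,T_1$ to $n+1$ forms which are independent over $h$, and get a non-constant standard morphism. For $n<N$ we use the following functions.

\begin{lemma}\label{wild}
Let $\epsilon_j\in k^*$ satisfy $|\epsilon_j|<|\pi|^j$ for $j\geq0$. Then
\[
g(z)=\sum_{j\geq0}\frac{\epsilon_j}{z-\pi^j}
\]
is an analytic function on $\Omega^1_{k,K}$ which omits every value in $k\setminus O$. It is not a rational function, and it determines the sequence $(\epsilon_j)$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. The series converges on each $\Omega[m]$, because the denominators are bounded below there. Put $z=\pi^j+\epsilon_j\zeta$ with $|\zeta|\leq1$. For $i\neq j$, the number $|\pi^i-\pi^j|$ exceeds both $|\epsilon_i|$ and $|\epsilon_j|$. So $g=1/\zeta+R_j(\zeta)$, where $R_j$ is a power series with coefficients in $\pi O$ which converges for $|\zeta|\leq1$. Thus $g$ has a pole with residue $\epsilon_j$ at each $\pi^j$, which proves the last assertion.

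Suppose that $g(z_0)=a\in k\setminus O$ for some $z_0\in K\setminus k$. Since $|a|>1$, we have $z_0=\pi^j+\epsilon_j\zeta_0$ with $|\zeta_0|<1$, for some $j$. Then $\zeta_0$ is a fixed point of $\zeta\mapsto1/(a-R_j(\zeta))$. This map is a contraction of the closed unit disc which preserves $O$. Its unique fixed point lies in $O$, so $z_0\in k$, a contradiction.
\end{proof}

Let $1\leq n<N$. Choose $c_0=1,c_1,\dots,c_n\in k$ which are independent over $h$. Choose $\epsilon\in k^*$ such that $|\epsilon|$ is smaller than the distance from $c_n$ to the $h$-span of $c_0,\dots,c_{n-1}$. By lemma \ref{wild}, the function $c_n+\epsilon g(t_1)$ takes no value in this span. Hence
\[
[c_0:\dots:c_{n-1}:c_n+\epsilon g(t_1)]
\]
is a morphism from $\Omega^d_{k,K}$ to $\Omega^n_{h,K}$. It is not given by rational functions, and different sequences $(\epsilon_j)$ give different morphisms. The proof of theorem \ref{T} is complete.

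\begin{proof}[Proof of theorem \ref{P}]
Let $u$ be a non-constant morphism which omits $q+2$ points. After applying an element of $PGL_2(K)$, we may assume that $u$ omits $0$, $1$ and $\infty$. By proposition \ref{units} and lemma \ref{omit}(2), applied after extending $K$, we have $u=cu_\mu$ with $c\in k^*$, and all the omitted points lie in $\PR^1(k)$. Their reductions in $\PR^1(\F_q)$ take at least three values, and two of the reductions coincide. So, after applying an element of $PGL_2(O)$, the function $u$ omits $0$, $\infty$, $a$ and $b$, where $0<|b|<|a|=1$. By proposition \ref{line}, $u$ factors through a linear projection.

Now let $k$ have positive characteristic, and let $u=(t_1^q-t_1)/(t_2^q-t_2)$. For $a\in\F_q$,
\[
u-a=\prod_{c\in\F_q}\frac{t_1-at_2-c}{t_2-c}
\]
is invertible. So $u$ omits the $q+1$ points of $\PR^1(\F_q)$. The support of its measure contains the non-collinear points $[T_1]$, $[T_1-T_0]$ and $[T_2]$. Hence $u$ does not factor through a linear projection to $\Omega^1_{k,K}$.
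\end{proof}

\section{Corollaries of theorem \ref{T}}

The following criterion is obtained by applying theorem \ref{T} to each component.

\begin{corollary}
Let $\X=\prod_i\Omega^{d_i}_{k_i,K}$ and $\Y=\prod_j\Omega^{n_j}_{h_j,K}$.
\begin{enumerate}
\item There is a non-constant morphism $\X\to\Y$ if and only if $h_j\subseteq k_i$ and $n_j<[k_i:h_j](d_i+1)$ for some $i$ and $j$.
\item All the non-constant components of all the morphisms $\X\to\Y$ are standard morphisms on single factors, if and only if $n_j\geq[k_i:h_j]$ whenever $h_j\subseteq k_i$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of theorem \ref{E}]
Let $\phi$ be an endomorphism which depends on all the factors. By theorem \ref{T}, each of its $r$ components depends on at most one factor. So there is a permutation $\sigma$ such that the $j$-th component is a non-constant morphism $\psi_j$ from the factor $\sigma(j)$ to the factor $j$. We have $k_j\subseteq k_{\sigma(j)}$ for all $j$. Going around the cycles of $\sigma$, we see that these inclusions are equalities. Part (1) of theorem \ref{T} now gives $d_j\leq d_{\sigma(j)}$, and again equality follows. Thus $\sigma\in\mathfrak S$. By part (2), $\psi_j$ is standard. Its exponent $Q$ is $1$, because $k_j\subseteq k_j^{(Q)}$. Hence $\psi_j\in PGL_{d_j+1}(k_j)$.
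\end{proof}

Finally, we extend Berkovich's rigidity theorem for quotients from isomorphisms to morphisms. We use two facts from his proof (\cite{ber}; see also \cite{alon}, section 11). A Drinfeld space is simply connected, and its quotient map by a discrete torsion free group of projective transformations is a topological covering and a local isomorphism.

\begin{theorem}
Let $\Gamma_1\subset PGL_{d+1}(k)$ and $\Gamma_2\subset PGL_{n+1}(h)$ be discrete and torsion free, and let $\phi:\Gamma_1\backslash\Omega^d_{k,K}\to\Gamma_2\backslash\Omega^n_{h,K}$ be a non-constant morphism. Then $h\subseteq k$. If $n\geq[k:h]$, or if $\Gamma_1$ preserves no line of $\PR(V)$, then $\phi$ is induced by a standard morphism.
\end{theorem}

\begin{proof}
By the facts above, $\phi$ lifts to a non-constant morphism $\psi:\Omega^d_{k,K}\to\Omega^n_{h,K}$. For each $\gamma\in\Gamma_1$ there is $\gamma'\in\Gamma_2$ with $\psi\gamma=\gamma'\psi$. Theorem \ref{T} gives $h\subseteq k$, and settles the case $n\geq[k:h]$. Suppose that $\psi$ is not standard, and let $W$ be its admissible space. By proposition \ref{higher}, the supports of the measures of the quotients $w/w'$, for nonzero $w,w'\in W$, span a line of $\PR(V)$. The group $\Gamma_1$ permutes these quotients, and therefore preserves this line.
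\end{proof}

\begin{thebibliography}{RTW}

\bibitem[Ale]{ale} Alexander, H., Proper holomorphic mappings in $\mathbb C^n$, Indiana Univ. Math. J. {\bf 26} (1977), 137--146.

\bibitem[Alo]{alon} Alon, G., Automorphisms of products of Drinfeld half planes, arXiv:1703.00059.

\bibitem[Ber]{ber} Berkovich, V. G., The automorphism group of the Drinfeld half-plane, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 321} (1995), 1127--1132.

\bibitem[FP]{fvdp} Fresnel, J., van der Put, M., {\bf Rigid Analytic Geometry and its Applications}, Progress in Mathematics 218, Birkh\"auser, Boston, 2004.

\bibitem[Gek]{gek} Gekeler, E.-U., Invertible functions on nonarchimedean symmetric spaces, Algebra Number Theory {\bf 14} (2020), 2481--2504.

\bibitem[IK]{ik} Ishida, M.-N., Kato, F., The strong rigidity theorem for non-Archimedean uniformization, T\^ohoku Math. J. {\bf 50} (1998), 537--555.

\bibitem[Jun]{jun} Junger, D., Cohomologie analytique des arrangements d'hyperplans, arXiv:2012.12729.

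\bibitem[LN]{ln} Lidl, R., Niederreiter, H., {\bf Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem[PY]{py} Pereira, J. V., Yuzvinsky, S., Completely reducible hypersurfaces in a pencil, Adv. Math. {\bf 219} (2008), 672--688.

\bibitem[Put]{vdp} van der Put, M., Discrete groups, Mumford curves and Theta functions, Ann. Fac. Sci. Toulouse Math. (6) {\bf 1} (1992), 399--438.

\bibitem[R\'ed]{red} R\'edei, L., {\bf Lacunary Polynomials over Finite Fields}, North-Holland, Amsterdam, 1973.

\bibitem[RTW]{rtw} R\'emy, B., Thuillier, A., Werner, A., Automorphisms of Drinfeld half-spaces over a finite field, Compos. Math. {\bf 149} (2013), 1211--1224.

\bibitem[Yuz]{yuz} Yuzvinsky, S., A new bound on the number of special fibers in a pencil of curves, Proc. Amer. Math. Soc. {\bf 137} (2009), 1641--1648.

\end{thebibliography}
\end{document}
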